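\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\h}{\hbar}

\begin{document}

\title{Cartesian separation and third-order integrals of motion:\\ a proof of the classification by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gravel's classification of the classical and quantum Hamiltonians in $E(2)$ that separate in cartesian coordinates and have a third-order integral. The problem is reduced to comparing two linear maps, each acting on a space of dimension at most four. All the integrals come from four formulas. The proof also yields a rational quantum potential that is absent from the original list.
\end{abstract}

\section{Introduction}

A classical system with two degrees of freedom is integrable if it has two independent conserved quantities, the energy included, and superintegrable if it has three. In quantum mechanics one looks instead for differential operators that commute with the Hamiltonian. We shall determine the integrals themselves, so no notion of independence will be needed.

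The second-order superintegrable systems in the plane were found in \cite{FMSUW}. Gravel and Winternitz \cite{GW} treated systems with one integral of first order and one of third order. Gravel \cite{Gr} then classified the Hamiltonians
\begin{equation*}
H=H_1+H_2,\qquad H_1=\tfrac12p^2+u(x),\qquad H_2=\tfrac12q^2+v(y),
\end{equation*}
that have a third-order integral, and listed these integrals. Here $p=p_x$ and $q=p_y$. His proof starts from four partial differential equations containing ten constants. A compatibility condition, when it is not trivial, leaves seven possible forms for each of $u$ and $v$. These are substituted back in a long calculation which is not reproduced in \cite{Gr}. Three further cases lead to elliptic functions and Painlev\'e transcendents. We know of no other proof of completeness.

The construction of such systems is better understood. The one-dimensional potentials with third-order symmetries were studied in \cite{FN,Ht2}. Gravel \cite{Gr2} observed that the eigenvectors of $[H_1,\cdot\,]$ on the space of integrals give ladder operators. The work closest to ours is that of Marquette, Sajedi and Winternitz \cite{MSW}, who recover the known systems by combining two one-dimensional operator algebras; see also \cite{GKNN}. Our Table 1 and our integrals (I) and (II) are forms of these known constructions. Formulas for the coefficients of integrals of higher order are developed in \cite{MP}.

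Here the one-dimensional point of view is used to prove completeness. To $u$ we attach a space $N$ of dimension at most four, on which the second time derivative acts. One Laurent expansion finds all $u$ with $\dim N\ge2$, and the rest is linear algebra. The system of partial differential equations of \cite{Gr} is never used, and no pair of candidate potentials has to be tested. Classical mechanics is the case $\h=0$ throughout.

\section{Conditions for a third-order integral}

Let $u$ and $v$ be real and smooth on open intervals. If one of them is constant, or both are linear, then $V=u+v$ depends on a single cartesian coordinate. A component of the momentum is then conserved, and so is its cube. These potentials belong to \cite{GW} and are set aside in \cite{Gr}. We too assume that
\begin{center}
\emph{$u$ and $v$ are nonconstant and are not both linear.}
\end{center}

As in \cite{Ht1}, we represent differential operators by their Weyl symbols, which are polynomials in $p,q$ with smooth coefficients. Products of symbols are ordinary products, and the order of a symbol is its degree in $p,q$. If $X$ has order at most three, Moyal's formula gives the symbol of $\frac i\h[H,X]$ as $(D_1+D_2)X$, where
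\begin{equation*}
D_1=p\,\partial_x-u'\partial_p+\frac{\h^2}{24}u'''\partial_p^3,\qquad
D_2=q\,\partial_y-v'\partial_q+\frac{\h^2}{24}v'''\partial_q^3 .
\end{equation*}
For $\h=0$ this is the Poisson bracket. The operators $D_1,D_2$ are real and commute. Each raises the order by at most one and reverses the parity in its own momentum. We put $S_i=D_i^2$.

The real and imaginary parts of an integral are integrals, and so are its even and odd parts in $(p,q)$. The even part has order at most two. From now on, therefore, \emph{integral} means a real odd symbol $X$ of order at most three with $(D_1+D_2)X=0$. Since a first-order integral can be cubed, a third-order integral exists exactly when there is a nonzero integral in this sense.

Consider first one variable, dropping the index. Let $N$ be the space of real symbols $K(x,p)$, odd in $p$, such that $D^nK$ has order at most three for all $n\ge0$. It is invariant under $S$. If $K\in N$, then $DK$ has no term in $p^4$, so the coefficient $c$ of $p^3$ in $K$ is constant. Write
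\begin{equation*}
K=cT+P(x)\,p,\qquad T=p^3+3up,\qquad \kappa=DT=\tfrac{\h^2}{4}u'''-3uu' .
\end{equation*}
Differentiating twice, we get
\begin{align}
DK&=P'p^2-Pu'+c\kappa=2P'H+(c\kappa-Pu'-2P'u),\label{DK}\\
SK&=P''\,T+(c\kappa'-\Lambda_Pu)\,p,\qquad \Lambda_Pu=Pu''+3P'u'+3P''u.\label{SK}
\end{align}
Since $SK\in N$, the function $P''$ is constant. Thus $P$ is a polynomial of degree at most two, and $\dim N\le4$. Two facts about the kernel of $D$ will be used.
\begin{enumerate}[(a)]
\item An even symbol of order at most two that is killed by $D$ is a linear combination of $1$ and $H$. Indeed $D(fp^2+g)=f'p^3+(g'-2fu')p$.
\item By \eqref{DK}, $D$ kills no element of $N$ of order one, because $u$ is not constant. Its kernel on $N$ is therefore zero or, after a constant is added to $u$, spanned by $T$. The kernel is zero if $u$ is linear or $\h=0$, for then $\kappa=-3uu'$.
\end{enumerate}

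Now let $X$ be an integral, and let $N_1,N_2$ be the spaces attached to $u,v$. Write $X=X_1+X_2$, where $X_1$ is odd in $p$ and even in $q$, and $X_2$ is even in $p$ and odd in $q$. By parity, the equation $(D_1+D_2)X=0$ splits into
\begin{equation}\label{split}
D_1X_1+D_2X_2=0,\qquad D_2X_1=-D_1X_2=:Z .
\end{equation}
The symbol $Z$ has order at most four, and \eqref{split} gives
\begin{equation}\label{Z}
D_2Z=S_1X_1,\qquad D_1Z=-S_2X_2,\qquad S_1Z=S_2Z .
\end{equation}

The main observation is that $D_1^nX=(-D_2)^nX$ has degree at most three in $p$ for every $n$. Hence $X_1$ lies in $N_1$ for each fixed $(y,q)$. Expanding $X_1$ in a basis of $N_1$, we see that the same holds for $Z=D_2X_1$. Likewise $X_2$ and $Z$ lie in $N_2$ for each fixed $(x,p)$. Consequently
\begin{equation*}
Z\in N_1\otimes N_2 .
\end{equation*}

\section{The separable potentials and their integrals}

We need to know how $S$ acts on $N$. By \eqref{SK}, the equation $SK=-2aK$ means
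\begin{equation*}
P''=-2ac,\qquad c\kappa'-\Lambda_Pu=-2aP .
\end{equation*}
We sort the eigenvectors according to whether $c=0$ and to the degree of $P$. After scaling $K$, translating $x$ and adding a constant to $u$, this gives the five types of Table 1. In type 4, the additive constant is chosen to make $DK=-2bH$, and the translation then removes the constant term of $P$. The equations of types 3, 4 and 5 are integrated in Section 4.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|l|c|}
\hline
Type&$K$&$a$&Condition on $u$&Order of $DK$\\
\hline\hline
1&$p$&any&$u=ax^2$, or $u=\ell x$ if $a=0$&0\\
2&$xp$&any&$u=\frac a4x^2+b/x^2$&2\\
3&$T$&$0$&$\kappa=\sigma$, a constant&0\\
4&$T-bxp$&$0$&$\kappa+bxu'+2bu=0$, \ $b\ne0$&2\\
5&$T-ax^2p$&$\ne0$&$\kappa'+a(x^2u''+6xu'+6u)=2a^2x^2$&2\\
\hline
\end{tabular}
\caption{The eigenvectors of $S$, with eigenvalue $-2a$.}
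\end{table}

This describes $S$ completely when $\dim N\le1$. For the other cases, call $u$ \emph{special} if, up to a translation and an additive constant, $u=ax^2+r(x)$ with
\begin{equation}\label{special}
r=0,\qquad r=\frac{\h^2}{x^2},\qquad\text{or}\qquad
r=\frac{\h^2}{(x-\alpha)^2}+\frac{\h^2}{(x+\alpha)^2},\quad 8a\alpha^4=\h^2\ne0 .
\end{equation}
Here $\alpha^2$ is real, and we put $\alpha=0$ in the first two cases.

\begin{lemma}
If $\dim N\ge2$, then $u$ is linear or special. If $u$ is special, then $k=(x^2-\alpha^2)p$ satisfies
\begin{equation}\label{minpol}
(S+2a)(S+18a)\,k=0 ,
\end{equation}
and a basis of $N$ consists of $k$ and $Sk$, together with $xp$ if $\alpha=0$, and also $p$ if $r=0$.
\end{lemma}

\begin{proof}
Let $\dim N\ge2$. Then $N$ contains a nonzero element $Pp$, and we choose one with $P$ monic of the largest possible degree $n$. Since $S(Pp)\in N$, formula \eqref{SK} shows that $\Lambda_Pu$ is a polynomial of degree at most $n$. Now
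\begin{gather}
\Lambda_Px^j=\big(j(j-1)+3nj+3n(n-1)\big)x^{n+j-2}+\text{lower powers},\notag\\
\Lambda_P(x-x_0)^{-2}=6P(x_0)(x-x_0)^{-4},\label{pole}
\end{gather}
the second identity being Taylor's formula for $P$. By the first, $\Lambda_P$ maps the polynomials of degree at most two onto those of degree at most $n$. So $u$ is a polynomial of degree at most two plus an element of the kernel of $\Lambda_P$. After a translation, $P$ is $1$, $x$, $x^2$ or $x^2-\alpha^2$, and this kernel has the respective bases
\begin{equation*}
\{1,x\},\qquad\{1,x^{-2}\},\qquad\{x^{-2},x^{-3}\},\qquad\{(x-\alpha)^{-2},(x+\alpha)^{-2}\}.
\end{equation*}
(If $P$ vanishes inside the interval, continuity of $u$ forces the same formula on both sides.) If $u$ has no pole, it is linear or special.

Suppose that $u$ has a pole $x_0\in\mathbb C$. Then $N$ contains an element of order three. Otherwise \eqref{SK} would give $N=\langle p,xp\rangle$, and $Sp=-u''p\in N$ would make $u$ a polynomial. For every $cT+Qp\in N$, the rational function $c\kappa'-\Lambda_Qu$ is a polynomial, by \eqref{SK}. Taking $c\neq0$ excludes a triple pole of $u$, which would give $\kappa'=\frac{\h^2}4u''''-\frac32(u^2)''$ an uncancelled pole of order eight. Thus $u=bz^{-2}+u_0+u_1z+\cdots$, with $z=x-x_0$ and $b\ne0$. By \eqref{pole}, the polar part of $c\kappa'-\Lambda_Qu$ is
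\begin{equation}\label{polar}
30cb(\h^2-b)\,z^{-6}-6b\big(3cu_0+Q(x_0)\big)z^{-4}-6cbu_1z^{-3}.
\end{equation}
Hence $b=\h^2$ and $u_1=0$ at each pole. (These are the locus conditions familiar from \cite{DG}.) Let $ax^2+\ell x$ be the polynomial part of $u$. A single pole is real and can be placed at $0$, and then $u_1=\ell=0$. For two poles $\pm\alpha$, the conditions $u_1=0$ read $\ell\pm\big(2a\alpha-\h^2/(4\alpha^3)\big)=0$. In both cases $u$ is special.

Now let $u$ be special. By \eqref{SK} and \eqref{pole},
\begin{equation*}
Sk=2(T+Qp),\qquad Q=a\alpha^2-10ax^2 .
\end{equation*}
At each pole we have $b=\h^2$, $u_1=0$, $u_0=3a\alpha^2$ and $Q(x_0)=-9a\alpha^2$. So \eqref{polar} vanishes for $c=1$, and $\kappa'-\Lambda_Qu$ is a polynomial. The terms containing $r$ tend to zero at infinity, so we may compute this polynomial with $ax^2$ in place of $u$. The result is
\begin{equation*}
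182a^2x^2-2a^2\alpha^2=-20aQ-18a^2(x^2-\alpha^2).
\end{equation*}
Therefore $S^2k=-20aSk-36a^2k$, which is \eqref{minpol}. In particular $k$ and $Sk$ lie in $N$. By Table 1, so do $xp$ and $p$ in the stated cases. Finally, subtracting a multiple of $Sk$ reduces any element of $N$ to the form $Pp$, and \eqref{polar} with $c=0$ shows that $P$ vanishes at the poles of $u$. This gives the basis.
\end{proof}

The cases with $\dim N\ge2$ are thus the following.
\begin{enumerate}[({A}.1)]
\item $u$ is special and $a\ne0$. Then $N$ has a basis of eigenvectors. Two of them, $(S+18a)k$ and $(S+2a)k$, are of type 5 and have eigenvalues $-2a$ and $-18a$. The others, when present, are $xp$ and $p$, with eigenvalues $-8a$ and $-2a$.
\item $u=\h^2/x^2$. Then $N=\langle x^2p,T,xp\rangle$, with $S(x^2p)=2T$, $DT=0$ and $S(xp)=0$.
\item $u=\ell x$. By \eqref{SK}, $S$ sends $x^2p$ into $\langle T,xp\rangle$, this space into $\langle p\rangle$, and $p$ to $0$.
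\end{enumerate}
So for every $u$, \emph{the map $S$ on $N$ is either nilpotent, or invertible and diagonalizable.}

We can now write down the integrals. Apart from the first, each comes from the fact that $D_1+D_2$ divides $m(D_1)-m(-D_2)$ for every polynomial $m$.

\begin{enumerate}[(I)]
\item If $D_1T_1=0$, then $X=T_1$ is an integral, whatever $v$ is.

\item Let $K\in N_1$ and $J\in N_2$ be eigenvectors with the same eigenvalue, and put
\begin{equation*}
X=(D_2-D_1)(KJ)=K\,D_2J-J\,D_1K .
\end{equation*}
Then $(D_1+D_2)X=(S_2-S_1)(KJ)=0$. We require the pair of types to be $(1,j)$, $(j,1)$, $(2,2)$ or $(3,3)$, with $j$ arbitrary. The last column of Table 1 then shows that $X$ has order at most three. It vanishes only if $D_1K=D_2J=0$, in which case (I) applies.

\item Let $u=\h^2/x^2$. Let $v=\ell y$ and $g=y$, or else $v=b/y^2$ and $g=y^2$. Then $D_1^3(x^2p)=0$ and $D_2^3g=0$, so we have the integral
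\begin{equation*}
X=(S_1-D_1D_2+S_2)(x^2p\,g),\qquad\text{with } Z=2T_1D_2g\neq0 .
\end{equation*}

\item Let $u$ and $v$ be special with the same $a$, and with parameters $\alpha$ and $\beta$. Put $f=\frac13x^3-\alpha^2x$ and $g=\frac13y^3-\beta^2y$, so that $D_1f=k_1$ and $D_2g=k_2$. Then we have the integral
\begin{equation*}
X=(D_2-D_1)(S_1+S_2+20a)(fg),
\end{equation*}
with $Z=-(S_1+S_2+20a)(k_1k_2)\ne0$. To check it, let $M(s)=(s+2a)(s+18a)$, so that $(D_1+D_2)X=\big(M(S_2)-M(S_1)\big)(fg)$. The symbol $M(S_1)f$ has order at most two because $k_1\in N_1$. By \eqref{minpol} and (a), it is a combination of $1$ and $H_1$. It is also a rational function that changes sign under $(x,p)\mapsto(-x,-p)$, since $f$ is odd and $u$ is even. So $M(S_1)f=0$, and likewise $M(S_2)g=0$.
\end{enumerate}

\begin{theorem}
Let $u$ and $v$ be nonconstant and not both linear. In classical and in quantum mechanics, the real odd integrals of order at most three are exactly the linear combinations of the integrals \textup{(I)--(IV)} and of those obtained by exchanging the roles of $x$ and $y$. In particular, $H$ has a third-order integral if and only if $V$ is in the list of Annex I.
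\end{theorem}

Let $X$ be an integral. We prove the first assertion in three cases. The list is then read off from Table 1 and Section 4.

\subsection{Case i: $S_1$ and $S_2$ are invertible}

Put $W=S_1^{-1}Z=S_2^{-1}Z\in N_1\otimes N_2$. By \eqref{Z}, $X_1=D_2W$ and $X_2=-D_1W$. Expand $W$ in bases of eigenvectors, taken as in (A.1) when the dimension exceeds one. Since $S_1W=S_2W$, only products $KJ$ of eigenvectors with equal eigenvalues occur, and
\begin{equation*}
X=\sum w_{KJ}\,(D_2-D_1)(KJ).
\end{equation*}
The eigenvalues are nonzero, so the types are 1, 2 or 5. Every term is of the form (II), except for the pairs $(5,5)$, $(5,2)$ and $(2,5)$. The coefficient of $p^3q^2$ in $X$ must vanish, and by \eqref{DK} this says
\begin{equation}\label{five}
\sum w_{KJ}\,c_K\,P_J'(y)=0 .
\end{equation}
A pair $(5,5)$ contributes a polynomial of degree one, a pair $(5,2)$ contributes a nonzero constant, and no other pair contributes.

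There are at most two terms $(5,5)$, and by \eqref{five} there cannot be exactly one. If there are two, then $u$ and $v$ are special and share the eigenvalues $-2a$ and $-18a$, so they have the same $a$. The integral (IV) then exists, and its $W$ is a nonzero combination of the same two products. Subtracting a multiple of it removes one of the two terms, and hence both.

By (A.1) there is at most one term $(5,2)$, so \eqref{five} now excludes it. The pair $(2,5)$ is excluded symmetrically. What is left of $X$ is a combination of integrals (II).

\subsection{Case ii: $S_1$ or $S_2$ is nilpotent}

We reduce this case to $Z=0$. If one map is nilpotent and the other is invertible, then $S_1^nZ=S_2^nZ$ gives $Z=0$ at once.

Let both be nilpotent. By symmetry we may suppose that $u$ is not linear. Then either $\dim N_1\le1$ and $S_1=0$, or $u$ is as in (A.2). In both cases $D_1S_1=0$ on $N_1$, so \eqref{Z} gives $D_1D_2Z=0$. Thus $Z$ lies in $(\ker D_1)\otimes N_2+N_1\otimes\ker D_2$. By (b),
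\begin{equation*}
Z=T_1J+KT_2,\qquad K\in N_1,\quad J\in N_2,
\end{equation*}
where $J=0$ unless $D_1T_1=0$, and $K=0$ unless $D_2T_2=0$. Since $Z$ has no term in $p^3q^3$, we can take $J$ and $K$ of order at most one. The equation $S_1Z=S_2Z$ becomes
\begin{equation}\label{nil}
(S_1K)\,T_2=T_1\,(S_2J).
\end{equation}

If $J\ne0$, then $S_1X_1=D_2Z=T_1D_2J\ne0$. So $S_1$ is nilpotent and nonzero on $N_1$, and $u$ is as in (A.2) or (A.3). Since $D_1T_1=0$, fact (b) leaves only $u=\h^2/x^2$. In the same way, $K\ne0$ implies $v=\h^2/y^2$.

If $J$ and $K$ are both nonzero, the integral (IV) therefore exists, with $a=0$, and its $Z$ is $-2(T_1\,y^2q+x^2p\,T_2)$. Subtracting a multiple of it makes $J$ a multiple of $yq$, so that $S_2J=0$. In every case one side of \eqref{nil} is now zero, and hence so is the other.

A nonzero $J$ is thus an eigenvector of type 1 or 2 with eigenvalue $0$. This is the situation of (III), and subtracting a multiple of that integral removes $T_1J$ from $Z$. The term $KT_2$ is removed symmetrically.

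\subsection{Case iii: $Z=0$}

By \eqref{split} and (a),
\begin{equation*}
X=K+\tilde KH_2+J+H_1\tilde J,\qquad K,\tilde K\in N_1,\quad J,\tilde J\in N_2,
\end{equation*}
where $\tilde K$ and $\tilde J$ have order at most one. By \eqref{Z}, $S_1$ kills $K,\tilde K$ and $S_2$ kills $J,\tilde J$. The first equation of \eqref{split} reads
\begin{equation}\label{last}
D_1K+H_2D_1\tilde K+D_2J+H_1D_2\tilde J=0 .
\end{equation}

The terms in $p^2q^2$ show that $\tilde K$ is of type 2 if and only if $\tilde J$ is. In that event the pair $(xp,yq)$ gives the integral (II) equal to $2(xpH_2-H_1yq)$. It has $Z=0$, and subtracting a multiple of it makes $\tilde K=0$. Otherwise each of $\tilde K,\tilde J$ is zero or of type 1, and one of them is zero because $u$ and $v$ are not both linear. By symmetry we may therefore assume $\tilde K=0$. Since $1$ and $H_1$ are linearly independent, \eqref{last} then shows that $D_2J$ and $D_2\tilde J$ are constants.

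If $\tilde J\ne0$, then $v=\ell y$ and $\tilde J$ is a multiple of $q$. So is $J$, because $D_2q=-\ell$ and $D_2$ is injective on $N_2$. Thus $X=K+F(H_1)q$ with $F$ of degree one, and \eqref{last} says $D_1K=\ell F(H_1)$. Hence $-\ell X$ is the integral (II) of the pair $(K,q)$.

If $\tilde J=0$, then $X=K+J$, and $D_1K=-D_2J=\sigma$ is constant. For $\sigma\ne0$ the types are 1 or 3, and $-\sigma X$ is the integral (II) of the pair $(K,J)$. For $\sigma=0$, each of $K$ and $J$ is zero or a multiple of an integral (I). This proves the first assertion of the theorem.

\section{Solutions of the one-dimensional equations}

It remains to put the equations of types 3, 4 and 5 in the form given in \cite{Gr}. These reductions are known, and we include them to keep the proof self-contained. The formulas with Painlev\'e transcendents are local and hold near generic points. Auxiliary functions and constants may be complex, provided that $u$ is real.

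\subsection{Type 3}

One integration gives $\h^2u''=6u^2+4\sigma x+\text{const}$. If $\sigma=0$, then $\h\neq0$ and $u=\h^2\wp(x-x_0)$, where the Weierstrass function $\wp$ may be degenerate. If $\sigma\ne0$, a translation removes the constant. For $\h\ne0$ we get
\begin{equation*}
u=\h^2\omega^2P_{\rm I}(\omega x),\qquad \h^4\omega^5=4\sigma,\qquad P_{\rm I}''(z)=6P_{\rm I}^2+z,
\end{equation*}
and for $\h=0$ we get $u=\pm\sqrt{-2\sigma x/3}$.

\subsection{Type 4}

With $U=u-bx$, the equation is $\h^2U'''=12UU'+8bxU'+4bU$. Multiplying by $2U$ and integrating gives
\begin{equation}\label{p34}
\h^2(2UU''-U'^2)+\mu^2=8uU^2 ,
\end{equation}
with $\mu$ constant. No solution is added, since $U=0$ solves the original equation. For $\h=0$, equation \eqref{p34} says that $u(u-bx)^2$ is constant.

For $\h\ne0$ we use the classical substitution $w=(\h U'-\mu)/(2U)$; see \cite{In}. Equation \eqref{p34} becomes $2u=\h w'+w^2$, and the relation $\h U'=2Uw+\mu$ becomes
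\begin{equation*}
\h^2w''=2w^3-4bxw+2(\mu+\h b).
\end{equation*}
The steps are reversible. The solution $U=0$ is obtained from $\mu=0$ and $\h w'+w^2=2bx$. Setting $w=\h\lambda P_{\rm II}(\lambda x)$ with $\lambda^3=-4b/\h^2$, we find
\begin{equation}\label{p2}
u=\tfrac12\h^2\lambda^2\big(P_{\rm II}'+P_{\rm II}^2\big)(\lambda x),\qquad
P_{\rm II}''(z)=2P_{\rm II}^3+zP_{\rm II}+\text{const}.
\end{equation}
When $\mu=0$ one can also write $u=bx+Y^2$ with $\h^2Y''=2Y^3+2bxY$. This subfamily is listed separately in \cite{Gr}.

\subsection{Type 5}

For $\h\ne0$ we follow the dressing chain of Veselov and Shabat \cite{VS}. Put $\nu^2=2a$ and $\partial=\h\,d/dx$. The symbol $K+DK/(i\nu)$ is an eigenvector of $D$ with eigenvalue $i\nu$. Up to a factor, it represents an operator
\begin{equation*}
A=\partial^3-\nu x\,\partial^2+\cdots,\qquad AH_1=(H_1-\h\nu)A .
\end{equation*}
The kernel of $A$ is invariant under $H_1$, so it contains an eigenfunction $\psi$. With $f_1=\h\psi'/\psi$ we have $A=\tilde A(\partial-f_1)$ and $2H_1=e_1-(\partial+f_1)(\partial-f_1)$, where $e_1$ is constant. Exchanging the last two factors defines a Hamiltonian $\tilde H$ with $\tilde A\tilde H=(H_1-\h\nu)\tilde A$. Repeating this step twice gives $A=(\partial-f_3)(\partial-f_2)(\partial-f_1)$ and potentials $U_1=u$, $U_2$, $U_3$, $U_4=u-\h\nu$ such that
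\begin{equation}\label{chain}
2U_j=\h f_j'+f_j^2+e_j,\qquad 2U_{j+1}=-\h f_j'+f_j^2+e_j,\qquad f_1+f_2+f_3=\nu x .
\end{equation}
Let $w=f_1-\nu x$ and $s=f_2-f_3$. Compare the two expressions for $U_3$, and then the two sides of $U_2+U_4=U_1+U_2-\h\nu$. This shows that \eqref{chain} amounts to
\begin{equation*}
\h w'=ws+\mu,\qquad \h s'+\tfrac12(w^2+s^2)=2(w+\nu x)^2+\gamma ,
\end{equation*}
where $\mu=e_3-e_2$ and $\gamma=2e_1-e_2-e_3-2\h\nu$. Eliminating $s$, we obtain
\begin{equation}\label{p4}
\begin{gathered}
u=\tfrac12\big(\h w'+(w+\nu x)^2\big)+\text{const},\\
\h^2(2ww''-w'^2)=3w^4+8\nu xw^3+(4\nu^2x^2+2\gamma)w^2-\mu^2 .
\end{gathered}
\end{equation}
The second line is the fourth Painlev\'e equation, with $w=\sqrt{\h\nu}\,P_{\rm IV}(\sqrt{\nu/\h}\,x)$.

Conversely, $w=0$ gives the oscillator $ax^2$, which is of type 5. Any other solution $w$ determines $s$, the chain \eqref{chain} and the operator $A$. The odd part of the symbol of $A$ is then a third-order eigenvector of $S$ with eigenvalue $-2a$. Its real or imaginary part shows that $u$ is of type 5.

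For $\h=0$, put $G=3u-ax^2$ and $R=Gu'$. The equation of Table 1 is $R'=4axu'+2aG$. As differentiation shows, it has the first integrals
\begin{equation}\label{first}
2xR=12u^2-G^2-d,\qquad R^2=16au^3-4adu+\tfrac14c ,
\end{equation}
with constants $c$ and $d$. Eliminating $R$ gives the quartic of \cite{Gr},
\begin{equation}\label{quartic}
(9u-ax^2)(u-ax^2)^3=cx^2-d^2+2d\,(u-ax^2)(3u+ax^2).
\end{equation}
Conversely, let $u$ be a smooth solution of \eqref{quartic}. Define $R$ for $x\neq0$ by the first equation of \eqref{first}; the second then holds too. Put $E=R'-4axu'-2aG$. Differentiating \eqref{first} gives $xE=Gu'-R$ and $RE=2aG(Gu'-R)$, so $(R-2axG)E=0$. On an interval where $E=0$ we have $R=Gu'$, and the equation holds. On an interval where $R=2axG$, the first equation of \eqref{first} gives $3(u-ax^2)^2=d$. Then $u=ax^2+\text{const}$, which is again a solution. By continuity the equation holds everywhere.

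Inserting these solutions in (I)--(IV) gives Annex I and completes the proof of the theorem.

\section{Conclusion}

The classification rests on two facts. The identity $D_1^nX=(-D_2)^nX$ confines an integral to small spaces attached to $u$ and $v$ separately. These spaces have dimension at most one, except for linear potentials and the three special families. Apart from the linear potentials, the only source of several independent elements of $N$ is the identity \eqref{minpol}, and it accounts for the exceptional rational potentials of \cite{Gr}.

The original list needs one addition. The integral (IV), whose leading term is $\frac23(L^3-3\alpha^2Lq^2-3\beta^2Lp^2)$ with $L=xq-yp$, requires only that $u$ and $v$ have the same $a$. When each has two poles, this means $\beta^4=\alpha^4$. The choice $\beta^2=\alpha^2$ is entry (Q.7) of \cite{Gr}. The choice $\beta^2=-\alpha^2$ gives the real potential
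\begin{equation}\label{new}
V=\h^2\left(\frac{x^2+y^2}{8\alpha^4}+\frac{2(x^2+\alpha^2)}{(x^2-\alpha^2)^2}+\frac{2(y^2-\alpha^2)}{(y^2+\alpha^2)^2}\right).
\end{equation}
It is not a case of any other entry of \cite{Gr}. Each of those has a summand that is of type 3 or is rational with at most one pole, and by (A.1) neither summand of \eqref{new} is of type 3. Sums of rationally extended oscillators are known to have integrals of higher order built from ladder operators \cite{MQ}. The point here is that \eqref{new} has one of order three.

\section{Annex I}

The potentials are given up to translations, an additive constant and the exchange of $x$ and $y$. Those depending on a single cartesian coordinate are left aside. A pair of types refers to the integral (II). The labels Q and C indicate the corresponding entries of \cite{Gr}. A potential may meet several of the conditions (I)--(IV), and its integrals are then spanned by all the resulting expressions.

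\subsection{Quantum potentials}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|l|}
\hline
$V$&Integral&Entries of \cite{Gr}\\
\hline\hline
$\h^2\wp(x-x_0)+v(y)$, \ $v$ arbitrary&(I)&Q.15, Q.16\\
$a(x^2+y^2)$&$(1,1)$&Q.1\\
$a(x^2+y^2)+b/x^2+c/y^2$&$(2,2)$&Q.2\\
$a(4x^2+y^2)+\ell x+b/y^2$&$(1,2)$&Q.8\\
$\h^2\omega_1^2P_{\rm I}(\omega_1x)+\h^2\omega_2^2P_{\rm I}(\omega_2y)$&$(3,3)$&Q.17\\
$\h^2\omega^2P_{\rm I}(\omega x)+\ell y$&$(3,1)$&Q.19\\
$u(x)+\ell y$, \ $u$ as in \eqref{p2}&$(4,1)$&Q.20, Q.21\\
$u(x)+ay^2$, \ $u$ as in \eqref{p4}, $\nu^2=2a\ne0$&$(5,1)$&Q.18, Q.9--Q.11\\
$\h^2/x^2+b/y^2$ \ and \ $\h^2/x^2+\ell y$&(III)&Q.12--Q.14\\
$a(x^2+y^2)+r_1(x)+r_2(y)$, \ $r_i$ as in \eqref{special}&(IV)&Q.1, Q.3--Q.7, Q.13\\
\hline
\end{tabular}
\end{center}

The two solutions of the first Painlev\'e equation in the row $(3,3)$ need not be the same. Entries Q.9--Q.11 pair a special $u$, through its eigenvalue $-18a$, with $v=9ay^2$. The last row also contains \eqref{new}.

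\subsection{Classical potentials}

For $\h=0$ the integrals (I) and (III) do not occur, and the only special potential is $ax^2$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|l|}
\hline
$V$&Integral&Entries of \cite{Gr}\\
\hline\hline
$a(x^2+y^2)$&$(1,1)$, (IV)&C.1\\
$a(x^2+y^2)+b/x^2+c/y^2$&$(2,2)$&C.2\\
$a(4x^2+y^2)+\ell x+b/y^2$&$(1,2)$&C.3\\
$\pm\sqrt{b_1x}\pm\sqrt{b_2y}$&$(3,3)$&C.5\\
$\pm\sqrt{bx}+\ell y$&$(3,1)$&C.7\\
$u(x)+\ell y$, \ $u(u-bx)^2=d$&$(4,1)$&C.8\\
$u(x)+ay^2$, \ $u$ as in \eqref{quartic}, $a\ne0$&$(5,1)$&C.4, C.6\\
\hline
\end{tabular}
\end{center}

\end{document}
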